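# Vortex response of dilute two-dimensional Josephson junction arrays near the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impedance of a site-diluted triangular Josephson junction array is bounded from both sides, starting from the resistively shunted junction equations. All vortex interactions and the true shapes of the holes are retained. At low temperature and close to the percolation threshold, the modulus of the impedance at every frequency $\omega$ is, up to a power of $J/k_BT$, that of the harmonic array at frequency $\omega+e^{-2J/k_BT}$ (in junction units). The activation energy of the resistance is exactly $2J$ just above the threshold and exactly $J$ at the threshold.

## I. Introduction

A classical Josephson junction array is described by the phases $\theta_l$ of its superconducting islands.$^1$ Its energy is
$$H=J\sum_b(1-\cos\phi_b),\tag{1}$$
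where $\phi_b$ is the phase difference across junction $b$. In a dilute triangular array each island is present with probability $p$. As $p$ approaches the threshold $p_c=1/2$, the Berezinskii-Kosterlitz-Thouless temperature $T_{BKT}$ falls far below $J/k_B$. Vortices then control the dissipation in a range of temperatures where every single junction is still strongly coupled.

The low-temperature impedance of such arrays has been measured$^2$ and described in the harmonic approximation.$^3$ Ashrafuzzaman, Capezzali and Beck$^4$ added vortices through a multiple trapping model, with independent vortices, circular holes and a postulated attempt frequency. Their mobility $\mu(\omega)$ enters the inductive channel through the replacement $i\omega\to i\omega+\sigma_V$, with $\sigma_V\propto\mu$. They found release rates spread over many decades, and activation energies of about $4J$ at $p=0.515$ and $2.6J$ at $p=0.53$.

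Granato and Domínguez$^5$ simulated a bond-diluted square array at $p_c$ and obtained $0.91(3)J$. They noted that the links-and-nodes picture suggests the single-junction barrier$^6$ $2J$ instead, and left the explanation open. Slow phase slips far above $T_{BKT}$ have also been discussed for regular wire networks.$^7$ The closest rigorous results known to us concern the equilibrium of dilute arrays$^8$ and the barrier $2J$ of a one-dimensional ring.$^9$

Here the response is derived from the equations of motion, without a model for the vortices. Section II sets up the equations and treats phase slips of one junction and of junctions in series. Section III proves two bounds on the impedance. Section IV combines them into the main result, Eq. (20), and extracts the activation energies. Section V summarizes the results and their limits.

## II. The resistively shunted junction model

### A. The equations of motion

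The sample is an $N\times N$ piece of the triangular lattice, periodic in one direction. Its two end columns are superconducting busbars, each with a single phase, and one of them is grounded. Bonds between occupied sites are junctions, with critical current and shunt conductance equal to 1. We set $\hbar/2e=1$, so that $J=1$. All other bonds have a normal conductance $0<g\le1$, which represents the metal layer of a proximity-coupled array.$^{2,5}$ We write
$$\beta=J/k_BT,\qquad \Gamma=e^{-2\beta}.$$
Throughout, $\beta$ exceeds a large absolute constant, and $C,c$ are positive absolute constants that may change from line to line.

Let $dv$ denote the differences of a site function $v$ along the bonds. Let $\Lambda$ be the conductance matrix of all normal resistors, and define $\Lambda_J$ by $v\cdot\Lambda_Jv=\sum_{\rm junctions}(dv)_b^2$. With external currents $I$,
$$\Lambda\dot\theta=-\nabla H+I(t)+\xi(t),\qquad \langle\xi(t)\xi(t')^T\rangle=2\beta^{-1}\Lambda\,\delta(t-t').\tag{2}$$
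On a vacant site, $\theta$ is the time integral of the voltage. From now on brackets denote averages with the Gibbs density $\rho\propto e^{-\beta H}$.

The generator $-A$ of (2) at $I=0$ satisfies $\langle fAf\rangle=\beta^{-1}\langle\nabla f\cdot\Lambda^{-1}\nabla f\rangle$. Put $u=-\Lambda^{-1}\nabla H$. To first order in $I$ the density is $\rho(1+h)$, with $\dot h=-Ah-\beta u\cdot I$. The impedance matrix at Laplace frequency $z$ is therefore
$$\mathbf Z(z)=\Lambda^{-1}-\beta\langle u\,(z+A)^{-1}u^T\rangle .$$
Since $\langle\Lambda^{-1}\nabla f\rangle=-\beta\langle uf\rangle$, completing the square gives the standard variational formula$^{10}$
$$e\cdot\mathbf Z(z)e=\min_f\Big\{\big\langle(e+\nabla f)\cdot\Lambda^{-1}(e+\nabla f)\big\rangle+\beta z\langle f^2\rangle\Big\}.\tag{3}$$
It holds for $z\ge0$ and any real vector $e$, with $f$ periodic in the phases. The sample impedance $Z(z)$ corresponds to the unit vector $e$ at the ungrounded busbar.

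By (3), $\mathbf Z(0)\ge0$. The spectral decomposition of $A$ then gives
$$\mathbf Z(z)=\int_{[0,\infty)}\frac{z}{z+\lambda}\,d\mathbf m(\lambda),\tag{4}$$
with a positive matrix measure of total mass $\Lambda^{-1}$. Thus $Z(z)$ is nondecreasing for $z\ge0$, and for $\omega\ge0$
$$2^{-1/2}Z(\omega)\le|Z(i\omega)|\le2^{1/2}Z(\omega).\tag{5}$$
The left inequality follows from ${\rm Re}\,Z(i\omega)+{\rm Im}\,Z(i\omega)\ge Z(\omega)$.

The harmonic array has $\mathbf Z_0(z)=(\Lambda+\Lambda_J/z)^{-1}$, with sample impedance $Z_0(z)$. It also obeys (4) and (5), and $\mathbf Z_0(tz)\le t\,\mathbf Z_0(z)$ for $t\ge1$.

### B. Phase slips of a single junction

Let $F(\phi)=e^{\beta\cos\phi}$, and let $\langle\cdot\rangle_1$ be the average for an isolated junction. In any array,
$$\langle h(\phi_b)\rangle\le\langle h\rangle_1\quad\text{if $h$ is even and nondecreasing on }[0,\pi].\tag{6}$$

To prove this, write the density of $\phi_b$ as a multiple of $FP$, where $P$ is the density of the same phase difference with junction $b=(x,y)$ removed. Fix $\theta_x=0$ and $0\le\phi<\phi'\le\pi$. Following Wolff,$^{11}$ write $\theta_l=(\phi+\phi')/2+\sigma_l\tau_l$, with $\sigma_l=\pm1$ and $\tau_l\in[0,\pi]$. Given $\tau$, the signs form an Ising ferromagnet. The values $\theta_y=\phi$ and $\theta_y=\phi'$ have the same $\tau_y$, and correspond to $\sigma_y=\sigma_x$ and $\sigma_y=-\sigma_x$. Griffiths' first inequality gives $P(\phi)\ge P(\phi')$. So $P$ decreases and $h$ increases with $|\phi|$, and Chebyshev's association inequality gives (6).

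We next construct a smooth sawtooth, which follows $\phi$ except near the top of the barrier. The modified Bessel functions $I_\nu,K_\nu$ have argument $\beta$ unless another is shown. For $|\phi|<\pi$ define
$$q(\phi)=\phi-\sin\phi\int_0^\infty\frac{e^{-\beta(\cosh s+\cos\phi)}}{\cosh s+\cos\phi}\,ds=\sin\phi\int_0^\beta K_0(t)e^{-t\cos\phi}dt.\tag{7}$$
The two forms agree because $\int_0^\infty\sin\phi\,(\cosh s+\cos\phi)^{-1}ds=\phi$. They show that $q$ is smooth, periodic and odd, with $|q|\le|\phi|$. Differentiating gives
$$1-q'=\int_\beta^\infty K_0(t)(\cos\phi+t\sin^2\phi)e^{-t\cos\phi}dt=\beta(K_1-K_0\cos\phi)e^{-\beta\cos\phi}>0.$$
The second equality is checked by differentiating in $\beta$. Applying (6) to $e^{-2\beta\cos\phi}$, we obtain
$$\langle(1-q'(\phi_b))^2\rangle\le r\equiv\beta^2(K_0+K_1)^2=2\pi\beta\Gamma\,[1+O(1/\beta)].\tag{8}$$

We also need, for arbitrary real coefficients $c_b$,
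$$\Big\langle\Big(\sum_bc_bq(\phi_b)\Big)^2\Big\rangle\le\frac{1+C/\beta}{\beta}\sum_bc_b^2 .\tag{9}$$
The proof starts from Schläfli's integral$^{12}$
$$I_\nu=\frac1\pi\int_0^\pi F\cos\nu\phi\,d\phi-\frac{\sin\nu\pi}{\pi}\int_0^\infty e^{-\beta\cosh s-\nu s}ds .$$
Differentiate it at integer $\nu$, and use $2\sum_{m\ge1}(-e^{-s})^m\sin m\phi=-\sin\phi/(\cosh s+\cos\phi)$. Comparison with (7) gives
$$Fq=-i\sum_{m\in\mathbb Z}\alpha_mI_me^{im\phi},\qquad \alpha_m=-\alpha_{-m}=-\partial_\nu\ln I_\nu\big|_{\nu=m}\quad(m\ge1),$$
with $\alpha_0=0$.

Hartman and Watson$^{13}$ showed that $I_\nu/I_0$, as a function of $\nu^2$, is the Laplace transform of a probability measure. Hence $\alpha_m/m$ is positive and nonincreasing. Also $\int Fq'=\beta\int Fq\sin\phi$ and $q'\le1$, so $\beta\alpha_1I_1\le I_0$. Therefore $|\alpha_m|\le\alpha|m|$, where $\alpha=I_0/(\beta I_1)$ and $1\le\alpha\beta\le1+C/\beta$.

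Now expand every factor $F$ of the Gibbs weight in its Fourier series. This produces divergence-free integer currents $m_b$ with positive weights $\prod_bI_{m_b}$. Denote their average by $[\cdot]$. As in the covariance duality of van Engelenburg and Lis,$^{14}$
$$\langle q(\phi_b)q(\phi_{b'})\rangle=-[\alpha_{m_b}\alpha_{m_{b'}}]\quad(b\ne b'),\qquad [m_b^2]=\langle\beta\cos\phi_b-\beta^2\sin^2\phi_b\rangle .$$
The left side of (9) thus equals
$$\sum_bc_b^2\big(\langle q(\phi_b)^2\rangle+[\alpha_{m_b}^2]\big)-\Big[\Big(\sum_bc_b\alpha_{m_b}\Big)^2\Big].$$
We drop the last term. The coefficient of $c_b^2$ is at most $\alpha^2\beta+\langle\phi_b^2-\sin^2\phi_b\rangle$. By (6) this is at most $\alpha^2\beta+\langle\phi^4\rangle_1/3\le1/\beta+C/\beta^2$, which proves (9).

### C. Phase slips of junctions in series

Consider $s\ge2$ junctions with total phase $\psi=\phi_1+\dots+\phi_s$. With normalized measure on each circle, their weight factorizes as
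$$\prod_b\frac{F(\phi_b)}{I_0}=W(\psi)\,\nu(\phi),\qquad W(\psi)=\sum_{m\in\mathbb Z}(I_m/I_0)^se^{im\psi},$$
where $\nu$ is a probability density on each surface of constant $\psi$. Amos' bound$^{15}$ $I_{m+1}/I_m\le\exp[-{\rm arsinh}((m+\frac12)/\beta)]\le e^{-1/(3\beta)}$ gives
$$|W-1|\le4e^{-s/(3\beta)}\qquad(s\ge3\beta).\tag{10}$$
A long chain therefore has almost no static stiffness.

Winding its phase is costly, however. We show that there is a smooth periodic vector field $\zeta(\phi)$ with
$$\sum_b\zeta_b=1,\qquad{\rm div}(\nu\zeta)=0,\qquad\int_{\psi\ \rm fixed}|\zeta|^2\nu\le12\,s\beta^2/\Gamma .\tag{11}$$

Use the coordinates $(\phi_2,\dots,\phi_s,\psi)$. For one junction, $(f(\phi)-f(0))^2\le|\phi\int_0^\phi f'^2|$ and the monotonicity of $F$ give ${\rm Var}_1f\le(\pi^2/2)\langle f'^2\rangle_1$. This Poincaré inequality extends to products with the same constant. At fixed $\psi$, $\nu$ differs from a product only by the factor $F(\phi_1)$, whose maximum is $1/\Gamma$ times its minimum. The Holley-Stroock comparison$^{16}$ (compare Ref. 9) then gives
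$${\rm Var}_\nu f\le(5/\Gamma)\int|\nabla f|^2\nu .$$

For each $\psi$, solve $\nabla\cdot(\nu\nabla h)=-\partial_\psi\nu$. This is possible because the right side has zero integral. Then
$$\int|\nabla h|^2\nu={\rm Cov}_\nu(h,-\beta\sin\phi_1)\le\beta({\rm Var}_\nu h)^{1/2},$$
so $\int|\nabla h|^2\nu\le5\beta^2/\Gamma$. Take $\zeta_b=\partial_bh$ for $b\ge2$ and $\zeta_1=1-\sum_{b\ge2}\zeta_b$. Since $|\zeta|^2\le2+2s|\nabla h|^2$, this field satisfies (11).

## III. Electrodynamic response of the array

### A. Resistance and inductance of an arbitrary array

**Theorem 1.** *For every arrangement of the islands and every $z\ge0$,*
$$Z_0(z)\le Z(z)\le Z_0\big((1+C/\beta)(z+2\pi\beta\Gamma)\big).\tag{12}$$
*For real frequencies $\omega\ge C\beta\Gamma$,*
$$\left|\frac{Z(i\omega)}{Z_0(i\omega)}-1\right|\le C\left(\frac1\beta+\frac{\beta\Gamma}{\omega}\right).\tag{13}$$

We prove (12) as an inequality between matrices. Feed currents $e$ into the linear network in which each Josephson element is replaced by a resistance $x$. Let $j_b$ be the currents in these resistances, and $i_b$ the currents in the normal conductances $g_b$. Then
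$$e\cdot\mathbf Z_0(x)e=\sum_b i_b^2/g_b+x\sum_b j_b^2 .$$

In (3) choose $f=-\sum_bj_bq(\phi_b)/s_b$, where $s_b=\langle q'(\phi_b)\rangle\ge1-\sqrt r$. The bond currents $i_b+j_b(1-q'(\phi_b)/s_b)$ have sources $e+\nabla f$. By Thomson's principle their dissipation bounds the first term of (3). The added currents have zero mean, so the cross terms vanish. Equations (8) and (9) give
$$e\cdot\mathbf Z(z)e\le\sum_b i_b^2/g_b+\frac{r+(1+C/\beta)z}{(1-\sqrt r)^2}\sum_b j_b^2 .$$
Choosing $x$ equal to the fraction proves the upper bound.

By (4), $\mathbf Z^{-1}$ is analytic off $(-\infty,0]$, is positive for $z>0$, and has nonpositive imaginary part for ${\rm Im}\,z>0$. It is therefore a Stieltjes function:
$$\mathbf Z^{-1}=\Lambda+\int\frac{d\mathbf n(\lambda)}{z+\lambda},\qquad \mathbf n\ge0 .$$
The expansion at large $z$ shows that $\mathbf n$ has total mass $K=\beta\langle\nabla H\nabla H^T\rangle=\langle\nabla\nabla^TH\rangle\le\Lambda_J$. Hence
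$$\Delta(z)\equiv\mathbf Z_0^{-1}-\mathbf Z^{-1}=\frac1z\Big(\Lambda_J-K+\int\frac{\lambda\,d\mathbf n}{z+\lambda}\Big).\tag{14}$$
This is nonnegative for $z>0$, which proves the lower bound.

For (13), put $B=\mathbf Z_0(\omega)^{1/2}$ and $\epsilon=C(1/\beta+\beta\Gamma/\omega)\le1/4$. The upper bound gives $\|B\Delta(\omega)B\|\le\epsilon$. By (14) and the Cauchy-Schwarz inequality, $\|B\Delta(i\omega)B\|\le\sqrt2\epsilon$. Moreover $B\mathbf Z_0(i\omega)^{-1}B=P-i(1-P)$ with $0\le P=B\Lambda B\le1$, and the inverse of this matrix has norm at most $\sqrt2$. The Neumann series and (5) now give
$$|Z(i\omega)-Z_0(i\omega)|\le4\sqrt2\,\epsilon Z_0(\omega)\le8\epsilon|Z_0(i\omega)| .\qquad\blacksquare$$

The lattice played no role, so Theorem 1 holds on any finite connected graph. The coefficient $2\pi\beta\Gamma$ is optimal, since a single junction has$^6$ $Z(0)=I_0^{-2}\simeq2\pi\beta\Gamma$.

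### B. Weak links between the holes

A lower bound on $Z(0)$ requires routes along which vortices cross one junction at a time. Singly connected bonds are known to be numerous near $p_c$ on average.$^{17}$ We need the stronger fact that long series of them intercept all paths.

We use the graph distance, with balls $B(x,\ell)$. A *necklace* consists of two occupied sites $y,y'$ and a finite set $D$ adjacent to both, where $D$ is a connected component of the occupied sites other than $y,y'$. Its junctions are those with an end in $D$. A site of $D$, or a junction, is *cutting* if it separates $y$ from $y'$ within the necklace.

**Lemma.** *There is $\gamma>0$ such that for every $\delta>0$ there is an integer $k$ with the following property. Let $L$ be large and $|p-\frac12|\le L^{-3}$. With probability at least $1-\delta$, the annulus $L\le|x|\le4L$ contains a family of at most $k$ necklaces, each with at least $L^\gamma$ cutting junctions, such that every self-avoiding occupied crossing of the annulus runs through one of them from end to end.*

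Replacing $p$ by $1/2$ changes the probability by at most $C/L$, so we take $p=1/2$. We use the Russo-Seymour-Welsh and van den Berg-Kesten inequalities. We also use the six-arm estimate:$^{18}$ for some $\eta>0$, an annulus with radii $10\le\ell<\ell'$ is crossed by four occupied and two vacant disjoint paths, in any order, with probability at most $C(\ell/\ell')^{2+\eta}$.

*Step 1: a small cut away from the rims.* For $0\le i\le k$, let $Y_i$ be the least number of occupied sites meeting all occupied crossings of
$$A_i=\{2L-iL/k\le|x|\le3L+iL/k\}.$$
Menger's theorem and the two inequalities just quoted give ${\rm Prob}(Y_0\ge k)\le(1-c)^k$. Choose $k$ so that this is at most $\delta/2$.

The $Y_i$ are nonincreasing, so if $Y_0<k$ then $Y_i=Y_{i+1}$ for some $i$. A minimum cut $M$ of $A_i$ is then also a minimum cut of $\mathcal A=A_{i+1}$. Its sites lie at distance at least $L/k$, up to rounding, from the rims of $\mathcal A$.

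*Step 2: many cutting sites.* Let $M$ be any minimum cut of $\mathcal A$, and let $y\in M$ lie at that distance from the rims. Let $G'$ be the occupied graph in $\mathcal A$ with $M\setminus\{y\}$ removed. Let $\mathcal C$ be the set of sites that lie on every crossing in $G'$; it contains $y$. We show that, outside an event of vanishing probability, $|\mathcal C|\ge m\equiv L^{2\gamma}$ for all such $M$ and $y$.

Suppose $|\mathcal C|<m$. Put $\ell_j=8^{-j}L/(4k)$, and call $B(x,\ell_j)\setminus B(x,\ell_{j+1})$ the $j$-th shell around $x$. Keep the $s=\log_8L-O_k(1)$ shells with $\ell_{j+1}\ge10$. Start from $x=y$, $j=0$, and repeat the following test.

- If the $j$-th shell misses $\mathcal C$, increase $j$ by one.
- If it contains $x'\in\mathcal C$, the balls of radius $2\ell_{j+2}$ around $x$ and $x'$ are disjoint subsets of $B(x,2\ell_j)$. Move to the centre whose ball contains fewer points of $\mathcal C$, and increase $j$ by two.

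The second case at least halves $|\mathcal C\cap B(x,2\ell_j)|$, so it occurs at most $\log_2m$ times. The final centre $x^*\in\mathcal C$ lies in all these nested balls. Its $j$-th shell therefore misses $\mathcal C$ whenever the tests $j-1,j,j+1$ were all made and found nothing. So all but $h=4\log_2m+k+2$ shells around $x^*$ miss $\mathcal C\cup M$.

Consider a run of consecutive shells that miss $\mathcal C\cup M$. The set $(M\setminus\{y\})\cup\{x^*\}$ is a minimum cut. By duality there is a circuit around the hole of $\mathcal A$ that passes through $x^*$ and otherwise uses only vacant sites and sites of $M$. It provides two vacant crossings of the run.

The site $x^*$ separates the part of $G'$ attached to the inner rim from the part attached to the outer rim. Each part contains two disjoint crossings of the run. Otherwise Menger's theorem would give one site of the run meeting all its crossings in that part, and this site would belong to $\mathcal C$. The run thus carries six arms.

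There are at most $h+1$ maximal runs, and disjoint runs are independent. Summing over $x^*$ and over the exceptional shells bounds the probability by
$$CL^2\sum_{i\le h}\binom si\,C^{h+1}8^{-(2+\eta)(s-h)} .$$
Since $h/s\to24\gamma$, this tends to zero as $L\to\infty$ for a small enough $\gamma$, independent of $k$.

*Step 3: necklaces.* Order $\mathcal C$ along a crossing and divide it into $6k$ consecutive groups of nearly equal size. For each group, delete its two end sites from $G'$, and let $D$ be the component containing its other members. These sets $D$ are disjoint and avoid the rims, since otherwise some crossing would bypass a site of $\mathcal C$. Fewer than $6k$ of them touch $M\setminus\{y\}$. Any other one is a necklace, with at least $m'=m/(6k)-3$ cutting sites.

Replace $y$ in $M$ by one of these cutting sites, which gives another minimum cut. Repeat this for each original site of $M$. Every crossing then visits the interior of one of the selected necklaces, so it must pass through both ends of that necklace.

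*Step 4: cutting junctions.* Consider a necklace in the annulus with at least $m'$ cutting sites but fewer than $n'=\lceil L^\gamma\rceil$ cutting junctions. Choose a shortest path through it. Fix $y$, $y'$ and the first site of the path after $y$; there are at most $CL^4$ choices.

Select $j$ cutting sites. At each selected site $x$, vacate all neighbours on the $y$ side except the predecessor of $x$ on the path. The path survives, and the junction by which it enters $x$ becomes cutting.

The last selected site is entered by one of the last $n'$ cutting junctions of the modified necklace, because nothing beyond it has changed. It can thus be identified, and its six neighbours restored, in at most $64n'$ ways. Iterating, each modified configuration has at most $(64n')^j$ preimages, counting both the configuration and the selection.

All configurations have equal weight at $p=1/2$, and there are at least $(m'/j)^j$ selections. The probability that such a necklace exists is therefore at most $CL^4(64n'j/m')^j$. For $j=\lfloor m'/(128n')\rfloor$ this tends to zero. $\blacksquare$

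### C. The resistance near the threshold

Define
$$\mathcal E(v)=v\cdot(\Lambda+\Lambda_J/\Gamma)v,\qquad G_0=1/Z_0(\Gamma)=\min_v\mathcal E(v),$$
where potentials $v$ equal 0 and 1 on the two busbars. An overbar denotes the disorder average.

**Theorem 2.** *There is an absolute constant $a$ with the following property. Put $\kappa=\beta+\ln(1/g)$, and let $\frac12\le p\le\frac12+\beta^{-a}$ and $N\ge\kappa^a$. With probability at least $1-1/\beta$,*
$$1/Z(0)\le\kappa^a\,\overline{G_0}.\tag{15}$$

*Step 1: chains.* Fix a small absolute $\delta$, and take $k$ from the Lemma. By (10), we can choose $n=\lceil C\beta\rceil$ so that $\min W/\max W\ge1-\delta/k$ for every chain of at least $n$ junctions.

Divide the bonds into cells of diameter at most $L$, so that a ball of radius $4L$ meets at most $C_0$ cells, with $C_0$ absolute. Take $L=\lceil(C_0n)^{1/\gamma}\rceil$. This is bounded by a power of $\beta$, so the Lemma applies if $a$ is large.

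Consider a cell farther than $10L$ from the busbars. Call two of its junctions *in series* if, for suitable orientations, $1_b-1_{b'}$ agrees on all junctions with $d\chi$, for some $\chi$ supported within distance $10L$ of the cell. This is an equivalence relation. We may take $|\chi|\le2$, because $\chi$ varies by at most 2 on each occupied cluster.

Split every class with at least $n$ members into *chains* $S$, with $n\le|S|<2n$. For $b\in S$, let $\chi_b$ be the function relating $b$ to a fixed member of $S$.

Take a necklace of the Lemma whose annulus is centred farther than $19L$ from the busbars. Some cell contains $n$ of its cutting junctions. Any two of these are in series, with $\chi$ the indicator of the sites between them. So the necklace has a cutting junction that belongs to a chain.

*Step 2: released chains.* We introduce auxiliary variables in the manner of Edwards and Sokal.$^{19}$ Given the phases, *release* each chain independently with probability $\min W/W(\psi_S)\ge1-\delta/k$. Junctions outside released chains are called *rigid*. Conditional on the set $\mathcal R$ of released chains, the density $\rho_{\mathcal R}$ depends on the phase differences in a released chain only through its factor $\nu$.

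Let $v$ be a potential with $dv=0$ on rigid junctions, and put $V_S=\sum_{b\in S}(dv)_b$. Using (11) for each released chain, define
$$w(\theta)=v+\sum_{S\in\mathcal R}\sum_{b\in S}\big(V_S\zeta_b-(dv)_b\big)\chi_b .$$
Then $e\cdot w=1$. Also $(dw)_b=V_S\zeta_b$ on released chains, and $dw=0$ on rigid junctions. Consequently
$${\rm div}(\rho_{\mathcal R}w)=\sum_SV_S\sum_{b\in S}\partial_{\phi_b}(\rho_{\mathcal R}\zeta_b)=0 .$$

Translations along the $\chi_b$ show that, given $\psi_S$ and the phase differences outside $S$, those in $S$ have the law $\nu$. Each $\chi_b$ lives on at most $CL^2$ sites, and at most $CL^2$ of these functions overlap at a site. Since $n,\beta\le L$, Eq. (11) gives
$$\langle w\cdot\Lambda w\rangle_{\mathcal R}\le CL^8\mathcal E(v).$$

For every periodic $f$, integration by parts gives $\langle w\cdot(e+\nabla f)\rangle_{\mathcal R}=1$. Apply the Cauchy-Schwarz inequality, average over $\mathcal R$, and use (3):
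$$Z(0)\ge cL^{-8}\,\mathbb E_{\mathcal R}\big[1/\mathcal E(v_{\mathcal R})\big].\tag{16}$$
Here $v_{\mathcal R}$ is any admissible potential, and the integrand is zero if there is none.

*Step 3: rigid clusters are small.* Let $U$ consist of the two layers within $20L$ of the busbars. Let $E_j(x)$ be the event that a rigid path avoiding $U$ leads from $x$ to distance $15jL$.

Take a grid of centres, with spacing of order $L$, such that every site is within $L$ of a centre. Follow the last exits of the path from successive balls of radius $13L$. This gives $j$ centres, mutually at least $12L$ apart, whose annuli are all crossed by the path. There are at most $C^j$ such sequences.

At each of these centres, either the event of the Lemma fails, or one of at most $k$ specified chains is not released. Different centres involve different sites and different chains. Given the disorder, the probability of $E_j(x)$ is therefore at most
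$$\Phi_j(x)=\sum_{\rm sequences}\ \prod_{\rm centres}\big(1_{\rm Lemma\ fails}+\delta\big),\qquad\overline{\Phi_j(x)}\le(2C\delta)^j\le e^{-j}.\tag{17}$$
The last inequality fixes $\delta$. The function $\Phi_j(x)$ depends only on the sites in $B(x,CjL)$.

In particular, a rigid cluster meets both layers with probability at most $CN^2e^{-cN/L}\le1/(4\beta)$. We exclude this event from the averages below.

*Step 4: a trial potential.* Let $v$ minimize $\mathcal E$. Put
$$\Theta=(1+1/\Gamma)/g,\qquad j_0=\lceil6\ln\Theta\rceil,\qquad d_0=(15j_0+20)L,\qquad d_1=16j_0d_0 .$$
Then $d_1$ is bounded by a power of $\kappa$, and $d_1\ll N$ if $a$ is large.

Regard each busbar as rigid. If a rigid cluster meets $U$ and has diameter at least $d_1$, its *anchor* is the corresponding busbar. Otherwise its anchor is one of its own sites. Let $v_{\mathcal R}$ equal, on each cluster, the value of $v$ at the anchor, and let $v_{\mathcal R}=v$ on vacant sites. This potential is admissible.

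Call $x$ *exceptional* if either of the following holds:

- $E_{j_0}(y)$ occurs for some $y\in B(x,d_1)$;
- some parallelogram in $B(x,d_1)$, of length $d_1/4$ along a busbar and of depth $d_0$, has no occupied crossing from the busbar to its opposite side.

Such a parallelogram contains $2j_0$ disjoint rhombi, and each is crossed with probability at least $1/2$. The conditional probability of being exceptional is thus bounded by a function of the sites in $B(x,Cd_1)$ whose mean is at most $Cd_1^2e^{-j_0}$.

An occupied site $x$ that is not exceptional is joined to its anchor by an occupied path in $B(x,d_1)$. This is clear if its cluster has diameter less than $d_1$. Otherwise a rigid path runs from $x$ to distance $d_1/2$. This path must meet $U$ and stay within $d_0$ of the busbar. It therefore traverses one of the parallelograms lengthwise and meets its occupied crossing.

For an exceptional site we use a straight lattice path to the anchor instead. Its length is at most $Cjd_1$ if $E_{j+1}(x)$ fails. Let $X_{j_0}(x)$ be the event that $x$ is exceptional, and let $X_j=E_j$ for $j>j_0$. The Cauchy-Schwarz inequality along these paths gives
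$$(v_{\mathcal R}-v)(x)^2\le Cd_1^2\!\!\sum_{{\rm junctions\ in}\ B(x,d_1)}\!\!(dv)_b^2+\sum_{j\ge j_0}1_{X_j(x)}\,Cjd_1\!\!\sum_{b\subset B(x,Cjd_1)}\!\!(dv)_b^2 .\tag{18}$$

*Step 5: the field does not concentrate on rare regions.* The bond conductances $c_b$ in $\mathcal E$ lie in $[g,g\Theta]$. Let two samples, with minimizers $v$ and $v'$, differ only on a set $\mathcal B$ of bonds. Subtracting their Kirchhoff equations gives
$$\sum_bc_b'\,(dv'-dv)_b^2=\sum_{b\in\mathcal B}(c_b-c_b')(dv)_b\,(dv'-dv)_b .$$
Hence $\sum_{\mathcal B}(dv')^2\le4\Theta^2\sum_{\mathcal B}(dv)^2$.

Now let $\Phi\ge0$ depend only on sites whose bonds all lie in $\mathcal B$. Resampling these sites independently yields
$$\overline{\Phi\textstyle\sum_{\mathcal B}(dv)^2}\le4\Theta^2\,\overline\Phi\ \overline{\textstyle\sum_{\mathcal B}(dv)^2}.$$
Apply this to each term of (18), using (17), and sum over $x$. The sum of $(dv)^2$ over junctions is at most $\Gamma G_0$, and over all bonds it is at most $\Theta\Gamma G_0$. Therefore
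$$\overline{\mathbb E_{\mathcal R}\textstyle\sum_x(v_{\mathcal R}-v)^2}\le Cd_1^5\,\Gamma\,\overline{G_0}\Big(1+\Theta^3\sum_{j\ge j_0}j^3e^{-j}\Big)\le Cd_1^5\,\Gamma\,\overline{G_0}.\tag{19}$$

Since $\mathcal E(v_{\mathcal R})\le2G_0+C\Gamma^{-1}\sum_x(v_{\mathcal R}-v)^2$, the joint mean of $\mathcal E(v_{\mathcal R})$ is at most $Cd_1^5\overline{G_0}$. By Markov's inequality, $v_{\mathcal R}$ exists and obeys $\mathcal E(v_{\mathcal R})\le C\beta d_1^5\overline{G_0}$ with joint probability at least $1-1/(2\beta)$. For a fraction $1-1/\beta$ of the samples, this has conditional probability at least $1/2$. For these samples (16) gives $1/Z(0)\le C\beta L^8d_1^5\,\overline{G_0}$, which proves (15). $\blacksquare$

## IV. Results

We now let $N\to\infty$ at fixed $\beta,p,g$. The harmonic network has bounded, strictly positive conductances, so its conductance self-averages.$^{20}$ We may then replace $\overline{G_0}$ by $2G_0$ in (15).

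Monotonicity and Theorem 1 give $Z(z)\ge\max\{Z(0),Z_0(z)\}$. Also $Z_0(z+\Gamma)\le2\max\{Z_0(z),Z_0(\Gamma)\}$. Combining these facts with (5), (12) and (15) gives the main result.

**Theorem 3.** *Let $\frac12\le p\le\frac12+\beta^{-a}$ and $\kappa=\beta+\ln(1/g)$. For all sufficiently large $N$, with probability at least $1-2/\beta$,*
$$\boxed{\;c\,\kappa^{-a}\,Z_0(\omega+\Gamma)\ \le\ |Z(i\omega)|\ \le\ C\beta\,Z_0(\omega+\Gamma)\quad\text{for all }\omega\ge0.\;}\tag{20}$$

The factors in (20) do not depend on $N$, $p$ or $\omega$. To this accuracy the vortex conductance $\sigma_V(\omega)$ of Ref. 4 can be replaced by the single rate $\Gamma$. The wide distribution of hole sizes enters only through the harmonic network. For $\omega\gg\beta\Gamma$, Eq. (13) shows further that the complex impedance is harmonic with a small relative error, whether $T$ lies below or above $T_{BKT}$.

The harmonic network can be estimated explicitly in two regimes.

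**Just above the threshold.** A linear trial potential gives $G_0\le C/\Gamma$. By (3), $Z(0)$ is smallest when $g=1$, so Theorem 2 gives a lower bound that is uniform in $g$.

For $p>\frac12$, a large sample contains at least $c(p-\frac12)^CN$ disjoint occupied crossings, with probability tending to one.$^{21}$ Their total length is at most $CN^2$, so $Z_0(z)\le Cz(p-\frac12)^{-C}$. With (12) we obtain, for every $g$,
$$c\,\beta^{-a}e^{-2\beta}\le Z(0)\le C\beta\,(p-\tfrac12)^{-C}e^{-2\beta}.\tag{21}$$
If $T\to0$ with $e^{-o(\beta)}\le p-p_c\le\beta^{-a}$, it follows that
$$-k_BT\ln Z(0)\longrightarrow2J\quad\text{in probability}.\tag{22}$$
In this regime the barrier does not grow with the size of the holes. Activation energies above $2J$, such as those produced by the multiple trapping model, are excluded.

**At the threshold.** We compare the harmonic network with a continuous composite of hexagons, one around each site. Occupied hexagons have conductivity $1+1/z$, and vacant ones have conductivity $g$.

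The two conductances agree up to absolute factors. In one direction, average a continuous potential over each hexagon and use the Poincaré inequality on adjacent pairs. In the other, give each corner the value at an adjacent site, preferring a busbar site and then an occupied site, and interpolate linearly from the centres. The energy in an occupied hexagon then involves only differences across junctions.

At $p=\frac12$ the composite is isotropic and symmetric under exchange of its two phases. Its effective conductivity is therefore $[g(1+1/z)]^{1/2}$, by Dykhne's theorem.$^{20,22}$ For fixed $g$ and each $\omega$, with $N\to\infty$, Eq. (20) becomes
$$|Z(i\omega)|=\beta^{O(1)}\left(\frac{\omega+e^{-2\beta}}{1+\omega}\right)^{1/2},\qquad -k_BT\ln Z(0)\longrightarrow J .\tag{23}$$

The elementary barrier is still $2J$, but normal conduction through the holes halves the activation energy. This offers an explanation of why Granato and Domínguez$^5$ found $0.91(3)J$ instead of $2J$. The comparison is only indicative, since their lattice differs from ours and their temperatures are moderate. Equation (23) also contains a square-root frequency dependence, of the kind that Ref. 4 reports from experiment but does not fully reproduce.

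## V. Summary and conclusions

We have obtained the following results from the resistively shunted junction equations.

(i) At low temperature any array has its harmonic impedance at frequencies well above $\beta e^{-2\beta}$, with the error bound (13). The bounds (12) hold down to zero frequency.

(ii) Near the percolation threshold, the effect of the vortices on $|Z|$ is the shift $\omega\to\omega+e^{-2J/k_BT}$, up to a power of $J/k_BT$ at fixed $g$. This holds at all frequencies and for arbitrarily large samples.

(iii) The activation energy of the resistance is $2J$ just above the threshold and $J$ at the threshold. Equation (20) covers the crossover between them.

These results are asymptotic. We have not computed the exponent $a$, so the experiment at $p=0.515$ analysed in Ref. 4 may lie outside the proven range of Theorems 2 and 3. The bounds do not fix the power-law prefactor of the resistance, nor the real or imaginary part of $Z$ where that part is much smaller than $|Z|$. Flux noise has not been treated.

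**References**

$^1$ R. S. Newrock, C. J. Lobb, U. Geigenmüller and M. Octavio, Solid State Phys. 54, 263 (2000).

$^2$ A.-L. Eichenberger et al., Phys. Rev. Lett. 77, 3905 (1996).

$^3$ M. Mombelli and H. Beck, Phys. Rev. B 57, 14397 (1998).

$^4$ Md. Ashrafuzzaman, M. Capezzali and H. Beck, arXiv:cond-mat/0406420.

$^5$ E. Granato and D. Domínguez, arXiv:cond-mat/9709012.

$^6$ V. Ambegaokar and B. I. Halperin, Phys. Rev. Lett. 22, 1364 (1969).

$^7$ D. V. Fil and S. I. Shevchenko, arXiv:0908.2736.

$^8$ P. Dario and C. Garban, *Phase transitions for the XY model in non-uniformly elliptic and Poisson-Voronoi environments* (2025); Y. R. Pei, arXiv:2609.14201.

$^9$ C. Cosco and A. Shapira, arXiv:2001.07950; P. Caputo, S. Ott and A. Shapira, arXiv:2407.12610.

$^{10}$ H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

$^{11}$ U. Wolff, Phys. Rev. Lett. 62, 361 (1989).

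$^{12}$ *NIST Digital Library of Mathematical Functions*, Sec. 10.32.

$^{13}$ P. Hartman and G. S. Watson, Ann. Probab. 2, 593 (1974).

$^{14}$ D. van Engelenburg and M. Lis, arXiv:2303.08596.

$^{15}$ D. E. Amos, Math. Comp. 28, 239 (1974).

$^{16}$ R. Holley and D. Stroock, J. Stat. Phys. 46, 1159 (1987).

$^{17}$ A. Coniglio, Phys. Rev. Lett. 46, 250 (1981); G. J. Morrow and Y. Zhang, arXiv:math/0508459.

$^{18}$ S. Smirnov and W. Werner, Math. Res. Lett. 8, 729 (2001); P. Nolin, Electron. J. Probab. 13, 1562 (2008).

$^{19}$ R. G. Edwards and A. D. Sokal, Phys. Rev. D 38, 2009 (1988).

$^{20}$ R. Künnemann, Commun. Math. Phys. 90, 27 (1983); V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

$^{21}$ H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chap. 11.

$^{22}$ A. M. Dykhne, Sov. Phys. JETP 32, 63 (1971).
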